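\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathfrak h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spr}{\operatorname{spr}}
\begin{document}

\title{Similarity and two-sided, potential-independent estimates for the dynamics of 1D Schr\"odinger operators with non-mixed interface conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger operators on the line with a real integrable potential supported in an interval, at whose ends the wave function and its derivative are multiplied by $e^{\theta_1/2}$ and $e^{\theta_2/2}$. Mantile proved that, for a positive potential and small $\theta$, this changes the propagator by $\mathcal O(|\theta|)$ uniformly in time. We treat all potentials and all $\theta\in\C^2$. The dynamics exists exactly when $\re e^{(\theta_1-\theta_2)/2}>0$, and the $\mathcal O(|\theta|)$ estimate holds exactly when the unmodified operator has no bound state. In that case we determine the largest distance between the two groups, up to a factor $2+\sqrt2$, by an explicit function of $\theta$ alone. In particular, nothing is lost in the semiclassical limit. The comparison extends to positive potentials of bounded variation in time, on any time scale, and it fails for some positive time-periodic potentials.
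\end{abstract}

\begin{description}
\item[AMS Subject Classification:] 81Q12, 47A40, 47D06, 81Q20
\end{description}

\section{Introduction.}

Artificial interface conditions were introduced by Faraj, Mantile and Nier \cite{FMN} in order to prove an adiabatic theorem for shape resonances. They are imposed at the ends of an interval $I=(a,b)$ carrying the potential. In the two-parameter form of \cite{Man1} they read
\begin{equation}\label{BC}
\left\{\begin{aligned}
u(a^-)&=p\,u(a^+), & u'(a^-)&=q\,u'(a^+),\\
u(b^+)&=p\,u(b^-), & u'(b^+)&=q\,u'(b^-),
\end{aligned}\right.
\qquad p=e^{\theta_1/2},\quad q=e^{\theta_2/2}.
\end{equation}
The model of \cite{FMN} is the case $\theta_2=3\theta_1$. Since these conditions are unphysical and generically destroy selfadjointness, one has to know how much they alter the evolution. The answer must cover the lifetime of a resonance, which is exponentially long in terms of the semiclassical parameter $h$.

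For the free Laplacian, the propagator changes by $\mathcal O(|\theta|)$ uniformly in time \cite[Proposition 2.2]{FMN}. Mantile \cite[Theorem 1.1]{Man1} extended this to positive potentials, using stationary wave operators in the spirit of Kato \cite{Kato}. There $\theta$ must be small, and both the threshold and the constant depend on the potential. Quantum wells were then treated in \cite{Man2}, for initial states with restricted energies. The strongest autonomous result known to us is \cite[Theorem 2.1]{Man4}. It concerns $-h^2\partial_x^2+V$ with $\theta_2=3\theta_1$ and a bounded potential $V>\mu>0$ on $I$. For small $h$ and $|\theta_1|\le h^{N_0}$, $N_0>2$, it bounds the error by $C_{a,b,\mu}h^{N_0-2}$. Time dependent potentials are considered in \cite{Man3,Man4}. Similarity and well-posedness for non-selfadjoint point interactions and graph Laplacians are studied in \cite{GK,HKS,Hus}.

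We remove the smallness of $\theta$, replace the positivity of $V$ by a necessary and sufficient condition, and obtain matching upper and lower bounds which do not involve $V$, $I$ or $h$. The main tool is a method of images. Outside $I$, each generalized eigenfunction is continued as a free wave, reflected, and combined with itself. The unitarity of the scattering matrix is enough to control this operation, so no estimate on Green's functions is needed.

\subsection{The model and the main results.}

Let $V\in L^1(I,\R)$, extended by zero to $\R$, and let $\theta=(\theta_1,\theta_2)\in\C^2$. The closed operator $Q_\theta=Q_\theta(V)$ acts as $-u''+Vu$ on $\R\setminus\{a,b\}$. Its domain consists of those $u\in L^2(\R)$ for which $u,u'$ are locally absolutely continuous up to the ends of each of the three intervals, $-u''+Vu\in L^2$, and \eqref{BC} holds. For $V\in L^2$ this is the $H^2$ domain of \cite{Man1}. The physical Hamiltonian is $H=Q_0(V)$. Set
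\[
\kappa=\frac pq,\qquad c=\frac{p+q}2,\qquad d=\frac{p-q}2 .
\]
Then $c^2-d^2=pq\ne0$, and $\re\kappa>0$ if and only if $|d|<|c|$. In that case define on the unit circle $\T$
\begin{equation}\label{phi}
\varphi_0(\zeta)=\frac{d+c\zeta}{c+d\zeta}-\zeta,\qquad
\varphi_1(\zeta)=\frac{pq}{c+d\zeta}-1,\qquad
\varphi_2(\zeta)=\frac{1}{c+d\zeta}-1 .
\end{equation}
With norms taken for the normalized arc length $m$ on $\T$, we shall compare
\[
\mathcal D(\theta,V)=\sup_{t\in\R}\big\|e^{-itQ_\theta}-e^{-itH}\big\|
\quad\text{and}\quad
\mathcal E(\theta)=\max\big\{\|\varphi_0\|_\infty,\ \|\varphi_1\|_2,\ \|\varphi_2\|_2\big\}.
\]

\begin{theorem}\label{Th1}
Let $V\in L^1(I,\R)$ and $\theta\in\C^2$.
\begin{itemize}
\item[i)] If $\re\kappa\le0$, neither $-iQ_\theta$ nor $iQ_\theta$ generates a strongly continuous semigroup. If $\re\kappa>0$, then $-iQ_\theta$ generates a strongly continuous group, and $e^{-itQ_\theta}$ is holomorphic in $\theta$.
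\item[ii)] If $\re\kappa>0$ and $H\ge0$, then $Q_\theta$ is similar to $H$ and
\begin{equation}\label{main}
\mathcal E(\theta)\le\mathcal D(\theta,V)\le(2+\sqrt2)\,\mathcal E(\theta).
\end{equation}
Moreover,
\begin{equation}\label{explicit}
\mathcal D(\theta,V)\le\frac{\max\{1,|c|\}}{|c|-|d|}\,\big(|c-1|+2|d|\big),
\end{equation}
with equality when $d=0$, and also when $c=1$ and $d\in i\R$.
\item[iii)] Let $\re\kappa>0$ and let $H$ have a negative eigenvalue. If $\kappa\notin\R$, then $\mathcal D(\theta,V)=\infty$. If $\kappa\in\R\setminus\{1\}$, then $1\le\mathcal D(\theta,V)<\infty$. If $\kappa=1$, then $\mathcal D(\theta,V)\le\mathcal E(\theta)$.
\end{itemize}
\end{theorem}

Near the origin $\mathcal E(\theta)$ is comparable to $|\theta|=\max_j|\theta_j|$, and the bound \eqref{explicit} equals $\frac14|\theta_1+\theta_2|+\frac12|\theta_1-\theta_2|+\mathcal O(|\theta|^2)$. Thus the conclusion of \cite[Theorem 1.1]{Man1} holds if and only if $H\ge0$, and it then holds with absolute constants. Sign-changing potentials and zero-energy resonances are allowed. The lower bound in \eqref{main} is valid for every such potential. We do not claim that the factor $2+\sqrt2$ is the best possible.

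For time dependent potentials we use the form
\[
\h_V[v]=\int_I\big(|v'|^2+V|v|^2\big)\,dx,\qquad v\in H^1(I).
\]
We write $\h_V\ge\mu$ if $\h_V[v]\ge\mu\|v\|_{L^2(I)}^2$ for all $v$; this holds when $V\ge\mu$ on $I$. Let $V(t)\in L^1(I,\R)$ be defined on an interval of times, with $t\mapsto V(t)-V(t_0)$ continuous in $L^\infty(I)$. For $\re\kappa>0$, the Dyson series defines the propagator $U_\theta(t,s)$ of $i\partial_tu=Q_\theta(V(t))u$. Let $\operatorname{Var}V$ be the total variation of the path in $L^\infty(I)$.

\begin{theorem}\label{Th2}
Let $\re\kappa>0$. There are an absolute constant $C$ and a constant $C_\theta$, depending only on $\theta$, such that the following hold.
\begin{itemize}
\item[i)] If $\im\kappa\le0$, then $\|U_\theta(t,s)\|\le C_\theta$ for every path $V$ and all $t\ge s$.
\item[ii)] If $\h_{V(t)}\ge\mu>0$ for all $t$ and $\ell=\mu^{-1}\operatorname{Var}V<\infty$, then $\|U_\theta(t,s)\|\le C_\theta e^{C_\theta\ell}$ for all $t,s$. If also $|\theta|\le1$, then
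\begin{equation}\label{nonaut}
\sup_{t,s}\|U_\theta(t,s)-U_0(t,s)\|\le e^{C|\theta|(1+\ell)}-1 .
\end{equation}
\item[iii)] If $\im\kappa>0$ and $\mu>0$, there are a smooth periodic $w\ge0$ and $0\le\chi\in C_0^\infty(I)$ such that $\|U_\theta(t,0)\|$ grows exponentially as $t\to+\infty$ for $V(t)=\mu1_I+w(t)\chi$.
\end{itemize}
\end{theorem}

In the arXiv versions of \cite[Theorem 1.3]{Man3} and \cite[Theorem 2.2]{Man4}, a comparison on $[0,T]$ is stated for all small complex parameters, with constants independent of $T$ and no condition on the variation. Part iii) shows that the independence of $T$ cannot hold in that generality (see Section \ref{Sec_h}). Part ii) provides a replacement.

Section \ref{Sec_spec} contains the spectral preliminaries and the obstructions in Theorem \ref{Th1}. In Section \ref{Sec_sim} we construct the similarity, prove Theorem \ref{Th1} and compute the wave operators. Theorem \ref{Th2} is proved in Section \ref{Sec_time}.

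\subsection{Notation}

Scalar products are antilinear in the first argument. We put $L=b-a$, and $\rho=d/c=(\kappa-1)/(\kappa+1)$ when $\re\kappa>0$. The operator of multiplication by $1_I$ is $E$, and $P=1-E$. The range of $P$ is identified with $L^2(\R_+,\C^2)$ through $u_e(r)=(u(a-r),u(b+r))$, $r>0$. In terms of the interior traces
\[
\gamma u=(u(a^+),u(b^-)),\qquad \gamma'u=(-u'(a^+),u'(b^-)),
\]
the conditions \eqref{BC} become
\begin{equation}\label{BC2}
u_e(0)=p\,\gamma u,\qquad u_e'(0)=q\,\gamma'u .
\end{equation}
The spectral radius of a bounded operator $M$ is $\spr M$.

\section{Generalized eigenfunctions and spectral analysis.}\label{Sec_spec}

The form $\h_V$ is closed and bounded below. Moreover, $H\ge0$ if and only if $\h_V\ge0$. Indeed, the form of $H$ is $\h_V[u]+\|u_e'\|^2$, and every $v\in H^1(I)$ has extensions in $H^1(\R)$ with $\|u_e'\|$ arbitrarily small.

\subsection{The eigenfunction expansion.}

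We use the following classical facts \cite[Chapter 5]{Yaf}. For $k>0$ and $\xi\in\C^2$, the equation $-\psi''+V\psi=k^2\psi$ on $\R$ has exactly one solution $\Psi(\cdot,k)\xi$ whose exterior part has the form
\[
e^{-ikr}\xi+e^{ikr}S(k)\xi .
\]
The matrix $S(k)$ is unitary and continuous in $k$. If $H\ge0$, then $H$ is purely absolutely continuous, and
\[
\F^*g=(2\pi)^{-1/2}\int_0^\infty\Psi(\cdot,k)g(k)\,dk
\]
is a unitary map from $L^2(\R_+,\C^2)$ onto $L^2(\R)$ with $\F H\F^*=k^2$. Since $E(H+1)^{-1}$ is compact, we then also have
\begin{equation}\label{decay}
Ee^{-itH}\to0\quad\text{strongly as }t\to\pm\infty .
\end{equation}

We write $S$ for multiplication by $S(k)$. Define operators with values in the range of $P$ by
\[
(J_\pm g)_e(r)=(2\pi)^{-1/2}\int_0^\infty e^{\pm ikr}g(k)\,dk .
\]
Plancherel's theorem on the whole line gives
\begin{equation}\label{Planch}
\|J_-g_1+J_+g_2\|^2+\|J_+g_1+J_-g_2\|^2=\|g_1\|^2+\|g_2\|^2 .
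\end{equation}
Equivalently,
\begin{equation}\label{JJ}
J_-^*J_-+J_+^*J_+=1,\qquad J_-^*J_++J_+^*J_-=0 .
\end{equation}
For every $g$,
\begin{equation}\label{inout}
J_\mp e^{-itk^2}g\to0,\qquad \|J_\pm e^{-itk^2}g\|\to\|g\|\qquad(t\to\pm\infty).
\end{equation}
For $g\in C_0^\infty((0,\infty),\C^2)$ the first limit follows by integration by parts, because the derivative of the phase has modulus $r+2k|t|$. It extends by density, and \eqref{JJ} gives the second.

Next let $\re k\to+\infty$ with $\im k$ bounded. Iteration of the Volterra equation with kernel $k^{-1}\sin k(x-y)V(y)$ gives a solution
\[
\psi_k=e^{ik(x-a)}+e^{ik(b-x)}+\mathcal O(|k|^{-1})
\]
of $-\psi''+V\psi=k^2\psi$ on $I$, where the derivative of the remainder is $\mathcal O(1)$. With $\zeta=e^{ikL}$ and $\mathbf 1=(1,1)$,
\begin{equation}\label{high}
\gamma\psi_k=(\zeta+1)\mathbf 1+o(1),\qquad (ik)^{-1}\gamma'\psi_k=(\zeta-1)\mathbf 1+o(1).
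\end{equation}
For real $k$ this yields $S(k)\mathbf 1=e^{ikL}\mathbf 1+o(1)$. Hence the unitary operator $S$ has spectrum $\T$, and
\begin{equation}\label{specS}
\|\varphi(S)\|=\|\varphi\|_\infty,\qquad\varphi\in C(\T).
\end{equation}

\subsection{Quasimodes and eigenvalues.}

\begin{proposition}\label{P_nogen}
If $-iQ_\theta$ or $iQ_\theta$ generates a strongly continuous semigroup, then $\re\kappa>0$.
\end{proposition}

\begin{proof}
Complex conjugation takes $iQ_\theta$ to $-iQ_{\bar\theta}$, so we may assume that $\|e^{-itQ_\theta}\|\le Me^{\omega t}$ for $t\ge0$. Then
\begin{equation}\label{HY}
(\im z-\omega)\|u\|\le M\|(Q_\theta-z)u\|,\qquad u\in D(Q_\theta),\quad \im z>\omega .
\end{equation}
Fix $0<|\zeta|<1$ and let $\re k\to+\infty$ along the solutions of $e^{ikL}=\zeta$. Then $\eta=\im k>0$ is fixed, and $z=k^2$ satisfies $\im z\to+\infty$. Put $u=\psi_k$ on $I$ and $u_e=\alpha e^{-i\bar kr}+\beta e^{ikr}$, where $\alpha,\beta\in\C^2$ are determined by \eqref{BC2}. By \eqref{high},
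\[
\alpha\to(c+d\zeta)\mathbf 1,\qquad\beta\to(d+c\zeta)\mathbf 1 .
\]
Furthermore, $\sqrt{2\eta}\,\|u\|\ge|\beta|-|\alpha|$ and $\sqrt{2\eta}\,\|(Q_\theta-z)u\|=2|\alpha|\im z$. In the limit, \eqref{HY} gives
\[
|d+c\zeta|\le(2M+1)|c+d\zeta| .
\]
By continuity this holds for all $|\zeta|\le1$. As $c^2\ne d^2$, the two sides have no common zero. So $c+d\zeta$ does not vanish on the closed disc, that is, $|d|<|c|$.
\end{proof}

\begin{proposition}\label{P_eig}
Let $\re\kappa>0$. If $H\ge0$, then $Q_\theta$ has no eigenvalue outside $[0,\infty)$. Otherwise it has such eigenvalues, and their imaginary parts have the sign of $\im\kappa$. For $\kappa>0$ they are real, and the lowest one is a strictly increasing function of $\kappa$.
\end{proposition}

\begin{proof}
Let $v$ solve $-v''+Vv=-\lambda^2v$ on $I$ with $v(a)=1$ and $v'(a)=\kappa\lambda$. The function $\Delta(\lambda,\kappa)=v'(b)+\kappa\lambda v(b)$ is entire. For $\re\lambda>0$, the square integrable exterior solutions are multiples of $e^{-\lambda r}$. Hence $-\lambda^2$ is an eigenvalue exactly when $\gamma'v=-\kappa\lambda\gamma v$, that is, when $\Delta(\lambda,\kappa)=0$.

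At any zero $\lambda\ne0$, integration by parts gives $\lambda^{-1}\h_V[v]+\lambda\|v\|^2+\kappa|\gamma v|^2=0$. Therefore
\begin{align}
\re\lambda\,\big(\|v\|^2+|\lambda|^{-2}\h_V[v]\big)&=-\re\kappa\,|\gamma v|^2<0,\label{Re}\\
\im\lambda\,\big(\|v\|^2-|\lambda|^{-2}\h_V[v]\big)&=-\im\kappa\,|\gamma v|^2 .\label{Im}
\end{align}
By \eqref{Re} there is no zero on $i\R\setminus\{0\}$, and a zero with $\re\lambda>0$ satisfies $\h_V[v]<-|\lambda|^2\|v\|^2$. This excludes such zeros if $H\ge0$, and in general bounds them independently of $\kappa$. The assertion on the sign of $\im(-\lambda^2)$ follows from \eqref{Im}.

Let $y_1,y_2$ be the real solutions of $y''=Vy$ with Cauchy data $(1,0)$ and $(0,1)$ at $a$. Then
\[
\Delta(\lambda,\kappa)=y_1'(b)+\kappa\lambda\big(y_1(b)+y_2'(b)\big)+\mathcal O(\lambda^2).
\]
If $y_1'(b)=0$, the Wronskian gives $y_1(b)y_2'(b)=1$, so the linear coefficient is nonzero. The order of vanishing of $\Delta$ at $\lambda=0$ is thus independent of $\kappa$. By Rouch\'e's theorem, the number of zeros in $\re\lambda>0$ is constant on the connected set $\re\kappa>0$. If $H$ has a negative eigenvalue, this number is positive at $\kappa=1$.

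Finally, for $\kappa,\lambda>0$ let $\epsilon(\lambda,\kappa)$ be the minimum of $\h_V[v]+\lambda^2+\kappa\lambda|\gamma v|^2$ over $\|v\|=1$. A minimizer satisfies $\gamma'v=-\kappa\lambda\gamma v$, so $\gamma v\ne0$. Consequently the continuous function $\epsilon$ is strictly increasing in both variables. It tends to $+\infty$ with $\lambda$, it is nonpositive at each positive zero of $\Delta$, and its root is a zero of $\Delta$. That root is therefore the largest zero of $\Delta$, and it decreases strictly with $\kappa$.
\end{proof}

\section{Similarity and two-sided estimates for the dynamics.}\label{Sec_sim}

Assume for now that $H\ge0$ and $\re\kappa>0$. The eigenfunction expansion says that $P=(J_-+J_+S)\F$. Replacing $r$ by $-r$ in this formula, we define
\[
K=(J_++J_-S)\F,\qquad T=E+cP+dK .
\]
We have $PK=K$. Expanding $P^*P+K^*K$ and $P^*K+K^*P$ by means of \eqref{JJ}, we find
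\begin{equation}\label{K}
P+K^*K=2,\qquad K+K^*=\F^*(S+S^*)\F .
\end{equation}
In particular, $\|K\|\le\sqrt2$ and
\begin{equation}\label{numrad}
|\langle u,Ku\rangle|\le\tfrac12\big(\|Pu\|^2+\|Ku\|^2\big)=\|u\|^2 .
\end{equation}

\begin{proposition}\label{P_sim}
The operator $T$ is invertible, $ET=E$, and $Q_\theta=THT^{-1}$. Moreover,
\begin{equation}\label{Tnorm}
\|T\|\le\max\{1,|c|\}+\sqrt2\,|d|,\qquad \|T^{-1}\|\le\frac{\max\{1,|c|\}}{|c|-|d|},
\end{equation}
and
\begin{align}
T\F^*&=E\F^*+J_-(c+dS)+J_+(d+cS),\label{T}\\
\F T^{-1}&=pq\,(c+dS)^{-1}(c+dS^*)^{-1}\F E+(c+dS)^{-1}J_-^*+(d+cS)^{-1}J_+^* .\label{Tinv}
\end{align}
\end{proposition}

\begin{proof}
Write $T=(E+cP)(1+\rho K)$. By \eqref{numrad}, the real part of $1+\rho K$ is at least $1-|\rho|$. This gives the invertibility and \eqref{Tnorm}. The identities $ET=E$ and \eqref{T} follow from the definition. By \eqref{K},
\[
(pqE+cP+dK^*)\,T=pqE+c^2P+cd(K+K^*)+d^2(2E+P)=\F^*(c+dS)(c+dS^*)\F .
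\]
Since $\F(cP+dK^*)=(c+dS^*)J_-^*+S^*(c+dS)J_+^*$, we obtain \eqref{Tinv}.

Let $\Psi_\theta$ be equal to $\Psi$ on $I$, with exterior part $e^{-ikr}(c+dS)+e^{ikr}(d+cS)$. At $r=0$ this part has value $p(1+S)=p\gamma\Psi$ and derivative $q\,ik(S-1)=q\gamma'\Psi$. So $\Psi_\theta$ satisfies \eqref{BC2} and the eigenvalue equation. For $g\in C_0^\infty((0,\infty),\C^2)$ it follows that
\[
T\F^*g=(2\pi)^{-1/2}\int_0^\infty\Psi_\theta(\cdot,k)g(k)\,dk\in D(Q_\theta),\qquad Q_\theta T\F^*g=TH\F^*g .
\]
The vectors $\F^*g$ form a core for $H$, and $Q_\theta$ is closed. Hence $THT^{-1}\subset Q_\theta$. Now $THT^{-1}+1$ is surjective, while $Q_\theta+1$ is injective by Proposition \ref{P_eig}. The two operators therefore coincide.
\end{proof}

The next identity, a form of spectral averaging, explains why the potential drops out of the estimates.

\begin{lemma}\label{L_av}
If $u=Eu$ and $g=\F u$, then for every $\varphi\in C(\T)$
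\[
\langle g,(\varphi(S)+\varphi(S^*))g\rangle=2\|u\|^2\int_\T\varphi\,dm .
\]
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{phi3}
\varphi_3(\zeta)=\frac{pq}{(c+d\zeta)(c+d\bar\zeta)}-1
=\frac{1-\rho^2}{(1+\rho\zeta)(1+\rho\bar\zeta)}-1
=\sum_{n\ge1}(-\rho)^n(\zeta^n+\bar\zeta^n).
\end{equation}
As $ET^{-1}=E$, we have $\langle u,T^{-1}u\rangle=\|u\|^2$. By \eqref{Tinv} this means $\langle g,\varphi_3(S)g\rangle=0$. This holds for all $|\rho|<1$, so $\langle g,(S^n+S^{*n})g\rangle=0$ for $n\ge1$. The assertion follows for trigonometric polynomials, and then by uniform approximation.
\end{proof}

\begin{lemma}\label{L_phi}
We have $\|\varphi_0\|_\infty\ge2|\rho|$ and $\|\varphi_3\|_1\le2\|\varphi_0\|_\infty$.
\end{lemma}

\begin{proof}
A computation gives $|\varphi_0(\zeta)|=2|\rho|\,|\im\zeta|/|\bar\zeta+\rho|$. Choose $\zeta\in\T$ with $\re\zeta=-\re\rho$ and $\im\zeta\,\im\rho\ge0$. Then $|\bar\zeta+\rho|=|\im\zeta|-|\im\rho|$, which proves the first inequality.

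If $|\rho|\le2/3$, then \eqref{phi3} gives $\|\varphi_3\|_1\le\|\varphi_3\|_2=\sqrt2|\rho|(1-|\rho|^2)^{-1/2}\le2|\rho|$, as required.

Let $|\rho|>2/3$, so that $\|\varphi_0\|_\infty\ge4/3$, and put $\sigma=|1-\rho^2|/(1-|\rho|^2)$. The Cauchy--Schwarz inequality gives $\|\varphi_3\|_1\le1+\sigma$. The M\"obius map $\Phi(\zeta)=\zeta+\varphi_0(\zeta)$ sends $\T$ onto a circle of radius $\int|\Phi'|\,dm=\sigma$ through $\pm1$. This circle contains a point of modulus $\sigma+\sqrt{\sigma^2-1}\ge2\sigma-1$. Hence $\|\varphi_0\|_\infty\ge2\sigma-2$, and
\[
\|\varphi_3\|_1\le2+\tfrac12\|\varphi_0\|_\infty\le2\|\varphi_0\|_\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Th1}.}

\emph{Part i).} The first assertion is Proposition \ref{P_nogen}. Let $\re\kappa>0$. If $H\ge0$, the group is $Te^{-itH}T^{-1}$, which is holomorphic in $\theta$. For general $V$, we have $\h_{V+\mu1_I}\ge0$ when $\mu$ is large. So $Q_\theta(V)$ is a bounded perturbation of an operator just treated, and the Dyson series converges locally uniformly in $\theta$.

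\medskip
\emph{Part ii), upper bounds.} Put $R(t)=e^{-itQ_\theta}-e^{-itH}$ and $F_t=e^{-itk^2}$. We multiply \eqref{T}, $F_t$ and \eqref{Tinv}, and subtract the same expression at $\theta=0$. Using $d+cS=S(c+dS^*)$, we get
\begin{align}
PR(t)P&=J_+F_t\,\varphi_0(S)J_-^*+J_-F_t\,\varphi_0(S^*)J_+^*,\label{PP}\\
PR(t)E&=\big(J_-F_t\,\varphi_1(S^*)+J_+F_t\,S\varphi_1(S)\big)\F E,\label{PE}\\
ER(t)P&=E\F^*F_t\big(\varphi_2(S)J_-^*+S^*\varphi_2(S^*)J_+^*\big),\label{EP}\\
ER(t)E&=E\F^*F_t\,\varphi_3(S)\F E .\label{EE}
\end{align}
By \eqref{Planch}, the row operator $(J_-,J_+)$ is a contraction, and so is its adjoint. Thus $\|PR(t)P\|\le\|\varphi_0\|_\infty$. For a unit vector $u=Eu$, Lemma \ref{L_av} gives
\begin{equation}\label{sum}
\|\varphi_j(S)\F u\|^2+\|\varphi_j(S^*)\F u\|^2=2\|\varphi_j\|_2^2 .
\end{equation}
Hence $\|PR(t)E\|\le\sqrt2\|\varphi_1\|_2$. Passing to the adjoint of \eqref{EP}, we likewise get $\|ER(t)P\|\le\sqrt2\|\varphi_2\|_2$.

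Since $\varphi_3(\bar\zeta)=\varphi_3(\zeta)$, Lemma \ref{L_av} also shows that $|\varphi_3|^{1/2}(S)\F E$ has norm $\|\varphi_3\|_1^{1/2}$. As $F_t$ commutes with $S$, it follows from \eqref{EE} that $\|ER(t)E\|\le\|\varphi_3\|_1$. We add the norms of the diagonal and off-diagonal parts of $R(t)$ and apply Lemma \ref{L_phi}:
\[
\|R(t)\|\le2\|\varphi_0\|_\infty+\sqrt2\max\{\|\varphi_1\|_2,\|\varphi_2\|_2\}\le(2+\sqrt2)\,\mathcal E(\theta).
\]

By \eqref{K}, $K+K^*$ commutes with $e^{-itH}$. Therefore
\[
R(t)=[T,e^{-itH}]\,T^{-1}=\Big[(c-1)\big(P-\tfrac12\big)+\tfrac d2(K-K^*),\ e^{-itH}\Big]T^{-1}.
\]
Here $\|P-\frac12\|=\frac12$, and $\|K-K^*\|\le2$ by \eqref{numrad}. Together with \eqref{Tnorm}, this proves \eqref{explicit}.

\medskip
\emph{Part ii), lower bound.} Let $u=Eu$ be a unit vector. By \eqref{PE} and \eqref{inout},
\[
\lim_{t\to+\infty}\|PR(t)u\|=\|\varphi_1(S)\F u\|,\qquad
\lim_{t\to-\infty}\|PR(t)u\|=\|\varphi_1(S^*)\F u\| .
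\]
By \eqref{sum}, one of these limits is at least $\|\varphi_1\|_2$. The same argument for $PR(t)^*u$ gives $\mathcal D(\theta,V)\ge\|\varphi_2\|_2$.

Next take $\|g\|=1$ and $u_t=J_-F_{-t}g$, so that $\|u_t\|\le1$. As $t\to+\infty$ we have $J_+F_{-t}g\to0$, and \eqref{JJ} yields $J_-^*u_t=F_{-t}g+o(1)$ and $J_+^*u_t=o(1)$. By \eqref{PP},
\[
PR(2t)u_t=J_+F_t\,\varphi_0(S)g+o(1).
\]
The norm of this vector tends to $\|\varphi_0(S)g\|$. Now \eqref{specS} gives $\mathcal D(\theta,V)\ge\|\varphi_0\|_\infty$, and \eqref{main} is proved.

If $d=0$, the right side of \eqref{explicit} is $\max\{|c-1|,|c^{-1}-1|\}=\mathcal E(\theta)$. If $c=1$ and $d\in i\R$, it is $2|d|/(1-|d|)=\max_\pm|\varphi_0(\pm i)|$. In both cases the lower bound forces equality.

\medskip
\emph{Part iii).} If $\kappa\notin\R$, Proposition \ref{P_eig} provides a nonreal eigenvalue, so the group is unbounded.

Let $\kappa>0$. Conjugation by $E+p\kappa^{-1/2}P$ reduces $Q_\theta$ to the operator with real coefficients $\kappa^{1/2},\kappa^{-1/2}$ in \eqref{BC}, which is selfadjoint (see \cite[Section 1.1]{Man1}). Hence $\mathcal D(\theta,V)<\infty$. For $\kappa=1$ this gives
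\[
R(t)=(p-1)Pe^{-itH}E+(p^{-1}-1)Ee^{-itH}P,
\]
whose norm is at most $\mathcal E(\theta)$. For $\kappa\ne1$, the lowest eigenvalues of $Q_\theta$ and $H$ differ by Proposition \ref{P_eig}. Let $z$ be the smaller one and $u$ a corresponding unit eigenvector. Since $z$ is not an eigenvalue of the other operator, the mean ergodic theorem gives $\tau^{-1}\int_0^\tau e^{itz}R(t)u\,dt\to\pm u$ as $\tau\to\infty$. Thus $\mathcal D(\theta,V)\ge1$. \qed

\subsection{Wave operators without a smallness condition.}

It is asked in \cite[Section 3.2]{Man1} whether $\theta$ must be small for $\{Q_\theta,H\}$ to be a complete scattering system. It suffices that the dynamics exists.

\begin{corollary}
If $H\ge0$ and $\re\kappa>0$, the strong limits $W_\pm$ of $e^{itQ_\theta}e^{-itH}$ as $t\to\pm\infty$ exist and are invertible. They are
\[
W_-=T\F^*(c+dS)^{-1}\F,\qquad W_+=T\F^*(c+dS^*)^{-1}\F .
\]
\end{corollary}

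\begin{proof}
Define $W_\pm$ by these formulas. They intertwine $H$ and $Q_\theta$, so
\[
W_\pm-e^{itQ_\theta}e^{-itH}=e^{itQ_\theta}(W_\pm-1)e^{-itH}.
\]
By \eqref{T}, $P(W_\pm-1)=J_\mp\phi_\pm(S)\F$ for some $\phi_\pm\in C(\T)$. Hence the exterior part of $(W_\pm-1)e^{-itH}u$ tends to zero by \eqref{inout}. The interior part tends to zero by $ET=E$ and \eqref{decay}. Finally, $e^{itQ_\theta}$ is uniformly bounded.
\end{proof}

\section{Time dependent potentials.}\label{Sec_time}

Throughout this section $\re\kappa>0$. The operator $T$ involves $S$, which is very sensitive to the potential near a narrow resonance. We therefore do not differentiate $T$ in time, and work with the flux through $\{a,b\}$. The use of Plancherel's theorem in time to find the sign of this flux is borrowed from the theory of transparent boundary conditions; see \cite{AABES}.

\subsection{A flux inequality.}

Let $V(t)$, $t\in\R$, be equal to $V_-$ for $t<0$ and to $V_+$ for $t>\tau$, where $\h_{V_\pm}\ge\mu$ for some $\mu>0$. Assume that $V(t)-V_-$ is real and piecewise $C^1$ in $L^\infty(I)$, with finitely many jumps. No positivity is required on $[0,\tau]$. The operators $Q_\theta(V(t))$ have a common domain $D$. A solution $u$ with $u(0)\in D$ is continuous in the graph norm and piecewise $C^1$ in $L^2$ \cite{Phi}. By Proposition \ref{P_sim} it is bounded in the graph norm on $\R$.

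The indices $\pm$ refer to $V_\pm$. We write $\hat f(z)=\int e^{izt}f(t)\,dt$ and $\Lambda=(1+|\rho|)/(1-|\rho|)$.

\begin{lemma}\label{L_flux}
The trace $f(t)=\gamma u(t)$ belongs to $L^2(\R,\C^2)$, and
\[
\|T_+^{-1}u(\tau)\|\le\Lambda^2\big(\|T_-^{-1}u(0)\|+\nu\big),\qquad
\nu^2=\frac{\max\{\im\kappa,0\}}{\pi}\int_0^\infty\sqrt\lambda\,|\hat f(-\lambda)|^2d\lambda .
\]
\end{lemma}

\begin{proof}
Let $u_\pm(t)=T_\pm\F_\pm^*e^{-itk^2}g_\pm$ be the autonomous solutions that agree with $u$ for $t\ge\tau$ and for $t\le0$, respectively. Then $(1+k^2)g_\pm\in L^2$, and
\begin{equation}\label{traces}
\begin{aligned}
\gamma u_\pm(t)&=(2\pi)^{-1/2}\int_0^\infty e^{-itk^2}(S_\pm+1)g_\pm\,dk,\\
\gamma'u_\pm(t)&=(2\pi)^{-1/2}\int_0^\infty e^{-itk^2}ik(S_\pm-1)g_\pm\,dk .
\end{aligned}
\end{equation}
For $\psi=\Psi_\pm(\cdot,k)\xi$ and $k^2\le\mu/2$, the trace inequality gives, with some $\epsilon>0$,
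\[
\langle\gamma\psi,\gamma'\psi\rangle=\h_{V_\pm}[\psi]-k^2\|\psi\|^2_{L^2(I)}\ge\tfrac12\h_{V_\pm}[\psi]\ge\epsilon|\gamma\psi|^2 .
\]
As $|\gamma'\psi|\le2k|\xi|$, we obtain $S_\pm(k)+1=\mathcal O(k)$. By Plancherel's theorem in the variable $k^2$, the functions \eqref{traces} are in $L^2(\R)$, with Fourier transforms supported in $[0,\infty)$. Hence $f$ and $f_1=\gamma'u$ are in $L^2(\R)$.

Define $\alpha(k)$ and $\beta(k)$ for $k>0$ by
\[
\hat f(k^2)=\frac{\sqrt{2\pi}}{2k}(\beta+\alpha),\qquad \hat f_1(k^2)=\frac{\sqrt{2\pi}}{2}\,i(\beta-\alpha).
\]
For $u_\pm$, the corresponding pair $(\alpha,\beta)$ is $(g_\pm,S_\pm g_\pm)$.

The function $v=u-u_-$ vanishes for $t\le0$ and solves the free equation outside $I$. For $\im z>0$ we therefore have $\hat v(z)\in D$ and $-\hat v_e''=z\hat v_e$. By \eqref{BC2},
\[
\gamma'\hat v(z)=i\kappa\sqrt z\,\gamma\hat v(z),\qquad\im\sqrt z>0 .
\]
The same relation holds for $v=u-u_+$ when $\im z<0$. By the Paley--Wiener theorem we may pass to the real axis, where $\sqrt{k^2\pm i0}=\pm k$. This gives, almost everywhere,
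\begin{equation}\label{rel}
\alpha+\rho\beta=(1+\rho S_-)g_-,\qquad
\beta+\rho\alpha=(S_++\rho)g_+,\qquad
\hat f_1(-\lambda)=-\kappa\sqrt\lambda\,\hat f(-\lambda)\quad(\lambda>0).
\end{equation}
In particular, $\alpha,\beta\in L^2$.

Since $V(t)$ is real, $\partial_t\|Eu\|^2=-2\im\langle f,f_1\rangle$. By \eqref{decay}, $\|Eu(t)\|\to0$ as $t\to\pm\infty$. Integration in time yields
\[
0=\frac1\pi\im\int_\R\langle\hat f,\hat f_1\rangle\,dz
=\|\beta\|^2-\|\alpha\|^2-\frac{\im\kappa}\pi\int_0^\infty\sqrt\lambda\,|\hat f(-\lambda)|^2d\lambda .
\]
Thus $\|\beta\|\le\|\alpha\|+\nu$. The first relation in \eqref{rel} gives $\|\alpha\|\le(1+|\rho|)\|g_-\|+|\rho|\,\|\beta\|$. So both $\|\alpha\|$ and $\|\beta\|$ are at most $\Lambda(\|g_-\|+\nu)$. The second relation gives $\|g_+\|\le\Lambda\max\{\|\alpha\|,\|\beta\|\}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}, parts i) and ii).}

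Approximate the path uniformly on $[s,t]$ by step functions sampled from it. This does not increase the variation, and the propagators converge in norm by the Dyson series. It is therefore enough to bound $\|U_\theta(t,s)\|$ for step functions.

For i), continue the potential outside $[s,t]$ by $V_\pm=V(s)+\mu1_I$ with $\mu$ large. Lemma \ref{L_flux} applies with $\nu=0$, and \eqref{Tnorm} concludes the proof.

For ii) we may assume $t\ge s$, because $\overline{u(-t)}$ solves the equation with parameters $\bar\theta$ and potential $V(-t)$. Let the potential jump from $V_{j-1}$ to $V_j$ at time $t_j$, $1\le j\le n$, and continue it by $V_0$ and $V_n$ to all of $\R$. Put $Q_j=Q_\theta(V_j)=T_jH_jT_j^{-1}$ and $\delta_j=\mu^{-1}\|V_j-V_{j-1}\|_\infty$. Let $u$ be a solution with values in $D$, and let $u_j$ be the autonomous solution that agrees with $u$ on the $j$-th step. The number $y_j=\|T_j^{-1}u_j(t)\|$ is independent of $t$, and
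\[
u=u_0+\sum_{j=1}^n1_{\{t>t_j\}}(u_j-u_{j-1}).
\]
The trace of $u_0$ has no negative frequencies. Taking boundary values of the Laplace transforms of the other terms, we find
\begin{equation}\label{neg}
\hat f(-\lambda)=-i\sum_{j=1}^ne^{-i\lambda t_j}\gamma w_j,\qquad
w_j=\big((Q_j+\lambda)^{-1}-(Q_{j-1}+\lambda)^{-1}\big)u(t_j).
\end{equation}

Put $v_j=(Q_{j-1}+\lambda)^{-1}u(t_j)$. Then $(Q_j+\lambda)w_j=(V_{j-1}-V_j)v_j$, which vanishes outside $I$. Hence $\gamma'w_j=-\kappa\sqrt\lambda\,\gamma w_j$. We pair the equation with $w_j$ on $I$, take real parts and use $\h_{V_j},\h_{V_{j-1}}\ge\mu$:
\[
\h_{V_j}[w_j]+\re\kappa\,\sqrt\lambda\,|\gamma w_j|^2
\le\delta_j\,\h_{V_j}[w_j]^{1/2}\,\h_{V_{j-1}}[v_j]^{1/2}
\le\h_{V_j}[w_j]+\tfrac14\delta_j^2\,\h_{V_{j-1}}[v_j].
\]
On $I$, the function $v_j$ coincides with $(H_{j-1}+\lambda)^{-1}T_{j-1}^{-1}u(t_j)$. By the spectral theorem,
\[
\int_0^\infty\h_{V_{j-1}}[v_j]\,d\lambda
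\le\int_0^\infty\big\|H_{j-1}^{1/2}(H_{j-1}+\lambda)^{-1}T_{j-1}^{-1}u(t_j)\big\|^2d\lambda=y_{j-1}^2 .
\]
Lemma \ref{L_flux}, formula \eqref{neg} and Minkowski's inequality now give
\[
y_n\le\Lambda^2y_0+B\sum_{j=1}^n\delta_jy_{j-1},\qquad
B=\frac{\Lambda^2}2\Big(\frac{|\im\kappa|}{\pi\re\kappa}\Big)^{1/2}.
\]
The same inequality holds with $n$ replaced by any smaller index. By induction,
\[
y_n\le\Lambda^2y_0\prod_{j=1}^n(1+B\delta_j)\le\Lambda^2e^{B\ell}y_0 .
\]
With \eqref{Tnorm}, this is the first assertion of ii).

On the polydisc $|\theta|\le1$ we have $|\arg\kappa|\le1<\pi/2$, so all these constants are uniformly bounded. If $\ell\le1$, the holomorphic function $\theta\mapsto U_\theta(t,s)-U_0(t,s)$ is thus bounded by an absolute constant $C$. It vanishes at the origin, so Schwarz's lemma bounds it by $C|\theta|$. In general, split the time interval into at most $1+\ell$ pieces on which the variation is at most $\mu$. Since $U_0$ is unitary, multiplying the propagators gives
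\[
\|U_\theta(t,s)-U_0(t,s)\|\le(1+C|\theta|)^{1+\ell}-1,
\]
and \eqref{nonaut} follows. \qed

\subsection{Proof of Theorem \ref{Th2}, part iii).}

A short pulse of the potential acts as a phase factor, and the phase matters only modulo $2\pi$. We use this to imitate an attractive well by positive pulses.

Let $Q=Q_\theta(\mu1_I)$, let $T$ be the associated similarity, and put $C_0=\Lambda^2\|T\|\|T^{-1}\|\ge1$. Fix intervals $I_0\Subset I_1\Subset I$ and put $\chi_\infty=1_{I_0}$. Choose $\chi_n\in C_0^\infty(I_1)$ with $0\le\chi_n\le1$ and $\chi_n\to\chi_\infty$ almost everywhere. For large $N$, the potential $\mu1_I-N\chi_\infty$ has a bound state. By Proposition \ref{P_eig}, $Q-N\chi_\infty$ then has an eigenvalue with positive imaginary part. We can therefore fix $\tau>0$ such that
\[
M_*=e^{-i\tau(Q-N\chi_\infty)}\quad\text{satisfies}\quad\spr M_*>C_0 .
\]
For $A>0$, consider the operators $U_\theta(\tau,0)$ associated with the potentials $\mu1_I+w(t)\chi_n$, where $n\in\mathbb N$, $w\in C_0^\infty((0,\tau),\R)$ and $\int|w|\le A$. Let $\mathcal M_A$ be the strong closure of this set. It is bounded by the Dyson series.

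\medskip
\emph{Step 1. If $M_j\in\mathcal M_A$ and the unit vectors $u_j$ tend weakly to zero, then}
\begin{equation}\label{ess}
\limsup_j\|M_ju_j\|\le C_0 .
\end{equation}
By approximation we may assume that $u_j\in D(Q)$ and that $M_j=U_j(\tau,0)$ comes from a pair $w_j,\chi_{n_j}$. Apply Lemma \ref{L_flux} with $V_\pm=\mu1_I$. It suffices to show that the corresponding numbers $\nu_j$ tend to zero. The Laplace transform of the equation for $u-u_-$ gives
\begin{equation}\label{neg2}
\hat f_j(-\lambda)=-\int_0^\tau e^{-i\lambda t}w_j(t)\,\gamma(Q+\lambda)^{-1}\chi_{n_j}U_j(t,0)u_j\,dt .
\end{equation}

Let $v=(Q+\lambda)^{-1}G$ with $G$ supported in $I_1$, and put $\omega=\sqrt{\lambda+\mu}$. Integration by parts gives
\[
(\omega+\kappa\sqrt\lambda)\,v(a^+)-(\omega-\kappa\sqrt\lambda)\,e^{-\omega L}v(b^-)=\int_Ie^{-\omega(x-a)}G\,dx,
\]
together with the symmetric relation at $b$. Since $|\omega-\kappa\sqrt\lambda|\le|\omega+\kappa\sqrt\lambda|$, it follows that $|\gamma v|\le C'e^{-\epsilon\sqrt\lambda}\|G\|$, where $\epsilon=\operatorname{dist}(I_1,\partial I)$. So \eqref{neg2} is $\mathcal O(e^{-\epsilon\sqrt\lambda})$, uniformly in $j$.

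For fixed $\phi\in L^2(\R)$, the vectors $U_j(t,0)^*\chi_{n_j}\phi$, with $j\in\mathbb N$ and $0\le t\le\tau$, form a relatively compact set. Indeed, the families $\{\chi_n\}_{n\le\infty}$ and $\{e^{itQ^*}\}_{0\le t\le\tau}$ are compact in the strong topology. The $l$-th term of the uniformly convergent Dyson series is thus an integral of vectors from a fixed compact set, against a measure of mass at most $A^l/l!$. Consequently $\chi_{n_j}U_j(t,0)u_j$ tends weakly to zero, uniformly in $t$. As $\gamma(Q+\lambda)^{-1}$ is bounded and of finite rank, \eqref{neg2} tends to zero for each $\lambda$. Dominated convergence gives $\nu_j\to0$.

\medskip
\emph{Step 2. Let $M_j\in\mathcal M_A$, with $M_j\to M$ and $M_j^*\to M^*$ strongly. If $\spr M>C_0$, then $\spr M_j>C_0$ for some $j$.}

This is a stability argument of the type used in \cite{VH}. By \eqref{ess}, the essential norm of $M$ is at most $C_0$. Its spectrum in $|z|>C_0$ therefore consists of isolated eigenvalues. Choose one of them, $z_0$, and a circle $|z|=r_0$ free of eigenvalues, with $C_0<r_0<|z_0|$.

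Suppose that $\spr M_j\le C_0$ for all $j$. Testing on an eigenvector of $M$ shows that $\|(M_j-z_0)^{-1}\|\to\infty$. By the maximum principle in $|z|\ge r_0$, there are points $z_j$ on the circle and unit vectors $u_j$ with $(M_j-z_j)u_j\to0$. Along a subsequence, $z_j\to z$ and $u_j\rightharpoonup u$. The strong convergence of the adjoints gives $Mu=zu$, so $u=0$. Then \eqref{ess} gives $r_0\le C_0$, a contradiction.

\medskip
\emph{Step 3. Conclusion.} For $\beta\in\R$ put
\[
\Pi_n(\beta)=\big(e^{-i\tau Q/n}e^{-i\beta\chi_\infty}\big)^n .
\]
Let $w_j$ be a sum of $n$ smooth pulses of constant sign, each of integral $\beta$, whose supports shrink from the right to the points $l\tau/n$, $0\le l<n$. The operators $U_\theta(\tau,0)$ for $\mu1_I+w_j\chi_j$ converge strongly to $\Pi_n(\beta)$, together with their adjoints. This is because, across one pulse, the Dyson term of order $l$ tends strongly to $(-i\beta\chi_\infty)^l/l!$, and likewise for the adjoint.

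In particular, $\Pi_n(-N\tau/n)\in\mathcal M_{N\tau}$. By Trotter's formula these operators converge strongly to $M_*$, together with their adjoints. Step 2 gives an $n$ with $\spr\Pi_n(-N\tau/n)>C_0$. Since $\chi_\infty$ is a projection, $\Pi_n$ is $2\pi$-periodic. Hence $\spr\Pi_n(\beta)>C_0$ for some $\beta>0$.

Apply Step 2 again, with $A=n\beta$, to the approximation of $\Pi_n(\beta)$ by positive pulses. We obtain $w_j\ge0$ and $\chi_j$ for which $\spr U_\theta(\tau,0)>1$. The $\tau$-periodic extension of $w_j$ gives the required potential. \qed

\section{The semiclassical and adiabatic regimes.}\label{Sec_h}

The operator $-h^2\partial_x^2+V$ with the conditions \eqref{BC} is $Q_\theta^h(V)=h^2Q_\theta(h^{-2}V)$. The constants in our theorems do not depend on the potential, and $\ell$ is unchanged by this scaling and by a change of time scale. This settles, with no relation between $\theta$ and $h$, the problem raised in \cite[Section 4]{Man1}.

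\begin{corollary}
Let $h>0$ and $\varepsilon>0$. If $Q_0^h(V^h)\ge0$ and $\re\kappa>0$, then
\[
\mathcal E(\theta)\le\sup_{t\in\R}\big\|e^{-itQ_\theta^h(V^h)}-e^{-itQ_0^h(V^h)}\big\|\le(2+\sqrt2)\,\mathcal E(\theta).
\]
If $V^h\in C^1([0,1],L^\infty(I,\R))$, $V^h(t)\ge\mu>0$ on $I$ and $|\theta|\le1$, the propagators of $i\varepsilon\partial_tu=Q_\theta^h(V^h(t))u$ satisfy
\[
\sup_{t,s\in[0,1]}\big\|U_\theta^{h,\varepsilon}(t,s)-U_0^{h,\varepsilon}(t,s)\big\|
\le\exp\Big(C|\theta|\Big(1+\frac1\mu\int_0^1\|\partial_tV^h\|_\infty\,dt\Big)\Big)-1 .
\]
\end{corollary}

For $\theta_2=3\theta_1$ and $|\theta_1|=h^{N_0}$, the autonomous error is thus of exact order $h^{N_0}$ as $h\to0$, for every $N_0>0$. The bound in \cite{Man4} was $h^{N_0-2}$, for $N_0>2$.

In this one-parameter family $\kappa=e^{-\theta_1}$. For small $h$, the choice $\theta_1=ih^{N_0}$ of \cite{FMN} falls under Theorem \ref{Th2} i), so its forward dynamics is uniformly bounded for arbitrary real potentials. The choice $\theta_1=-ih^{N_0}$ falls under Theorem \ref{Th2} iii). After rescaling, and with $\mu$ large, that example meets the hypotheses of the non-autonomous statements in \cite{Man3,Man4} and has an unbounded propagator. Some restriction on the time dependence, such as the one in Theorem \ref{Th2} ii), is therefore necessary.

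\begin{thebibliography}{99}

\bibitem{AABES} X. Antoine, A. Arnold, C. Besse, M. Ehrhardt, A. Sch\"adle. A review of transparent and artificial boundary conditions techniques for linear and nonlinear Schr\"odinger equations. \emph{Commun. Comput. Phys.} 4 (2008).

\bibitem{FMN} A. Faraj, A. Mantile, F. Nier. Adiabatic evolution of 1D shape resonances: an artificial interface conditions approach. \emph{Math. Models Methods Appl. Sci.} 21 (2011). arXiv:1001.3665.

\bibitem{GK} A. Grod, S. Kuzhel. Schr\"odinger operators with non-symmetric zero-range potentials. arXiv:1309.5482.

\bibitem{Hus} A. Hussein. Hidden symmetries in non-self-adjoint graphs. arXiv:2005.05470.

\bibitem{HKS} A. Hussein, D. Krej\v ci\v r\'ik, P. Siegl. Non-self-adjoint graphs. \emph{Trans. Amer. Math. Soc.} 367 (2015). arXiv:1308.4264.

\bibitem{Kato} T. Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.} 162 (1966).

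\bibitem{Man1} A. Mantile. Wave operators, similarity and dynamics for a class of Schr\"odinger operators with generic non-mixed interface conditions in 1D. arXiv:1210.6475.

\bibitem{Man2} A. Mantile. A quantum evolution problem in the regime of quantum wells in a semiclassical island with artificial interface conditions. arXiv:1310.7978.

\bibitem{Man3} A. Mantile. A linearized model of quantum transport with interface conditions in the adiabatic regime. arXiv:1503.07701.

\bibitem{Man4} A. Mantile. Non-autonomous quantum systems with scale-dependent interface conditions. \emph{Asymptot. Anal.} (2016), doi:10.3233/ASY-161359. arXiv:1508.07737.

\bibitem{Phi} R. S. Phillips. Perturbation theory for semi-groups of linear operators. \emph{Trans. Amer. Math. Soc.} 74 (1953).

\bibitem{VH} E. Vock, W. Hunziker. Stability of Schr\"odinger eigenvalue problems. \emph{Comm. Math. Phys.} 83 (1982).

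\bibitem{Yaf} D. R. Yafaev. \emph{Mathematical Scattering Theory: Analytic Theory.} American Mathematical Society, 2010.

\end{thebibliography}
\end{document}
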